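\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Err}{Err}

\title{Sharp discrepancy estimates for random regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

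\begin{document}

\begin{abstract}
We determine, up to absolute constant factors, all point probabilities of (1) the codegree of two vertices and (2) the number of edges from one vertex set to another in the uniform random regular digraph. No restriction is placed on the degree, the sets, or the size of the deviation. For edge counts we deduce that the tails are governed by one explicit rate function, with an error term of optimal order. We also show that codegrees are sums of independent Bernoulli variables, that edge counts in general are not, and that every linear statistic of the adjacency matrix satisfies Bernstein's inequality and a Cram\'er-type estimate with its exact variance. The main step is to prove that, given the numbers of edges between a few vertex classes, out-regularity and in-regularity are independent up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

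Let $1\le d\le n-1$ and $p=d/n$. Draw $\Gamma$ uniformly from the digraphs on $[n]$ in which all in- and out-degrees equal $d$; loops are permitted and parallel edges are not. Its adjacency matrix $M$ is a uniform $0/1$ matrix with all line sums $d$. We study the two statistics considered by Cook in \cite{Cook}.
\begin{enumerate}
\item \textbf{Codegrees:} for $i\ne i'$, the number $\co(i,i')$ of common out-neighbors of $i$ and $i'$. Common in-neighbors are covered by transposition.
\item \textbf{Edge counts:} for nonempty proper subsets $A,B\subset[n]$, the number $e(A,B)$ of edges from $A$ to $B$. With $a=|A|$, $b=|B|$, $\bar a=n-a$ and $\bar b=n-b$, its mean and variance are
\[
\mu=pab,\qquad \sigma^2=p(1-p)\frac{a\bar a\,b\bar b}{(n-1)^2}.
\]
\end{enumerate}
Our goal is to obtain matching upper and lower bounds for their distributions, valid for every choice of the parameters.

\subsection{Background on concentration and enumeration}

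Put $\hat d=\min(d,n-d)$ and $\hat\mu=p\min(ab,\bar a\bar b)$. The main theorem of \cite{Cook}, in its two-sided form, reads as follows.

\begin{theorem}[Cook \cite{Cook}]\label{thm:cook}
Let $\mG(\eta)$ be the event that all codegrees lie within $\eta p(1-p)n$ of $p^2n$. Then $\mG(\eta)$ fails with probability $O(n^2\hat d^2\exp(-c\eta\min\{\hat d,\eta n\}))$. If $\eta\le\min(1/4,\tau/8)$, then
\[
\pr\big(\{|e(A,B)-\mu|\ge\tau\hat\mu\}\cap\mG(\eta)\big)\le2\exp\Big(-\frac{\tau^2\hat\mu}{64+8\tau}\Big).
\]
\end{theorem}

Later work treated general linear statistics $\sum Q_{ij}M_{ij}$. Cook, Goldstein and Johnson \cite{CGJ} obtained Bennett-type bounds for undirected regular graphs, effective once the relative deviation exceeds a quantity of order $d/n$. For digraphs with $n^\alpha\le d\le n/2$, Tikhomirov and Youssef \cite[Theorem D]{TY} proved such bounds conditionally on a likely event, for deviations larger than a multiple of $\sqrt d\,\|Q\|_{HS}$. Tails of codegrees in biregular graphs were estimated by Klimo\v sov\'a, Reiher, Ruci\'nski and \v Sileikis \cite{KRRS}, and the maximum codegree of dense regular graphs was studied in \cite{IZ}.

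The inequalities of \cite{Cook,CGJ,TY} lose constant factors in the exponent. In special regimes the correct exponent is accessible by counting. For bounded $d$ one has the configuration model. For events of probability $e^{-\Theta(n^2)}$ one has entropy estimates such as those of Barvinok \cite{Barvinok}; see Dhara and Sen \cite{DS} for a large deviation principle in the dense undirected case.

The precise enumeration formulas of \cite{CM,CGM,LW} confirm, up to a bounded factor, Good's heuristic \cite{GC} that row and column constraints are independent. They concern nearly regular degree sequences, whereas a large deviation of $e(A,B)$ can make the margins of the submatrix $A\times[n]$ very irregular. We show that the heuristic remains valid for all deviations, provided it is applied after conditioning on the number of edges in each block.

\subsection{Results}

If $e(A,B)=k$, then the blocks $A\times B$, $A\times B^c$, $A^c\times B$, $A^c\times B^c$ have sizes and edge counts
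\[
(N_l)_{l=1}^4=(ab,\ a\bar b,\ \bar ab,\ \bar a\bar b),\qquad
(k_l)_{l=1}^4=(k,\ da-k,\ db-k,\ d(n-a-b)+k).
\]
Call an integer $k$ \emph{admissible} if $0\le k_l\le N_l$ for all $l$; other values have probability zero. Let $\mE_k$ be the set of all $n\times n$ zero-one matrices with these four block counts, and define
\[
I(k)=\sum_{l=1}^4N_l\,D\Big(\frac{k_l}{N_l}\,\Big\|\,p\Big),\qquad
D(q\|p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
\]
Let $\pr_{\rm out}$, $\pr_{\rm in}$ and $\pr_0$ be the uniform measures on digraphs with all out-degrees $d$, with all in-degrees $d$, and with $nd$ edges, respectively. Write $\Hyp(n,x,y)$ for the size of the intersection of independent uniform subsets of $[n]$ of sizes $x$ and $y$. All implied constants in this paper are absolute.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n,d,A,B$ be as above.
\begin{enumerate}
\item (Distribution of codegrees) The variable $\co(i,i')$ is distributed as a sum of independent Bernoulli variables. If $\hat d\ge2$, then for every $k$,
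\begin{equation}\label{eq:co}
e^{-8}\,\pr(\Hyp(n,d,d)=k)\le\pr(\co(i,i')=k)\le e^{8}\,\pr(\Hyp(n,d,d)=k).
\end{equation}
\item (Distribution of edge counts) For every admissible $k$,
\begin{equation}\label{eq:point}
\pr(e(A,B)=k)\asymp\frac{\pr_{\rm out}(\mE_k)\,\pr_{\rm in}(\mE_k)}{\pr_0(\mE_k)}.
\end{equation}
\item (Tails of edge counts) For every admissible $k\ge\mu$,
\begin{equation}\label{eq:rate}
\pr(e(A,B)\ge k)=\exp\Big(-I(k)+O\big((1+\sqrt{I(k)})\log(2+I(k))\big)\Big).
\end{equation}
The same estimate holds for $\pr(e(A,B)\le k)$ when $k\le\mu$ is admissible.
\end{enumerate}
\end{theorem}

For $\hat d=1$ the codegrees are deterministic. By \eqref{eq:rate}, the logarithm of the tail is $-(1+o(1))I(k)$ whenever $I(k)\to\infty$, however $n,d,A,B$ and $k$ vary. This includes the Gaussian, Poisson and dense large deviation regimes, up to the endpoints of the support.

\begin{remark}
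The right side of \eqref{eq:point} is explicit. We have $\pr_0(\mE_k)=\prod_l\binom{N_l}{k_l}/\binom{n^2}{nd}$ and
\[
\pr_{\rm out}(\mE_k)=\pr(Y_1+\dots+Y_a=k)\,\pr(Y_{a+1}+\dots+Y_n=db-k),
\]
where the $Y_i$ are independent copies of $\Hyp(n,d,b)$. Exchanging $a$ and $b$ gives $\pr_{\rm in}(\mE_k)$.
\end{remark}

The next theorem gives bounds with explicit constants, and asymptotically exact tails in the central range. For a real matrix $Q$, let $Q^\circ$ be its orthogonal projection onto the matrices with zero line sums, and set
\[
X=\sum_{i,j}Q_{ij}(M_{ij}-p),\qquad K=\max_{i,i',j,j'}|Q_{ij}+Q_{i'j'}-Q_{ij'}-Q_{i'j}|.
\]
For the indicator of $A\times B$ we have $X=e(A,B)-\mu$ and $K=1$.

\begin{theorem}[Linear statistics]\label{thm:lin}
The variance of $X$ is $\sigma_Q^2=p(1-p)\frac{n^2}{(n-1)^2}\|Q^\circ\|_{HS}^2$. Suppose that it is positive.
\begin{enumerate}
\item For all $t\ge0$,
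\[
\pr(X\ge t)\le\exp\Big(-\frac{t^2}{2\sigma_Q^2+10Kt}\Big).
\]
\item If $Z$ is standard normal and $0\le x\le(\sigma_Q/7K)^{1/3}$, then
\[
\pr(X\ge x\sigma_Q)=\Big(1+O\big((1+x^3)K/\sigma_Q\big)\Big)\pr(Z\ge x).
\]
\item For all $A,B$ and all convex $\varphi$, we have $\E\varphi(e(A,B))\le\E\varphi(\Bin(ab,p))$.
\end{enumerate}
\end{theorem}

For $d=1$, parts (1) and (2) are known results on Hoeffding's combinatorial statistic \cite{Goldstein,GI,CFS}, up to the values of the constants.

\begin{remark}[Comparison with Theorem \ref{thm:cook}]
The Chernoff bound for hypergeometric variables and \eqref{eq:co} give the first assertion of Theorem \ref{thm:cook} without the factor $\hat d^2$. Theorem \ref{thm:lin}(3), applied to $(A,B)$ or $(A^c,B^c)$, gives the second without the event $\mG(\eta)$ and with $2+2\tau/3$ in place of $64+8\tau$. Theorem \ref{thm:main}(3) identifies the true exponent.
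\end{remark}

One might hope that edge counts, like codegrees, are sums of independent Bernoulli variables, or that the error in \eqref{eq:rate} is of smaller order. A single example rules out both.

\begin{proposition}\label{prop:sharp}
Let $a=b=d=n/2$. Then $I(0)=n^2\log2$ and
\[
\pr(e(A,B)=0)=\exp\big(-I(0)+n\log n+O(n)\big).
\]
If $n\ge14$, then $e(A,B)$ is not distributed as a sum of independent Bernoulli variables.
\end{proposition}

\subsection{Extension to bipartite graphs and finer partitions}\label{sec:ext}

Consider $m\times n$ zero-one matrices, with $p=d/n=d'/m\in(0,1)$. Let $\mR$ be the set of those with all row sums $d$, and $\mC$ the set of those with all column sums $d'$. We prove Theorem \ref{thm:lin} for a uniform element of $\mR\cap\mC$; the only change is that $\frac{n^2}{(n-1)^2}$ becomes $\frac{mn}{(m-1)(n-1)}$.

Partition the rows into nonempty classes $A_1,\dots,A_u$ and the columns into nonempty classes $B_1,\dots,B_v$. Let $\bk=(k_{\alpha\beta})$ be integers with
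\[
0\le k_{\alpha\beta}\le|A_\alpha||B_\beta|,\qquad\sum_\beta k_{\alpha\beta}=d|A_\alpha|,\qquad\sum_\alpha k_{\alpha\beta}=d'|B_\beta|.
\]
Let $\pr_\bk$ be the uniform measure on matrices with $k_{\alpha\beta}$ ones in each block $A_\alpha\times B_\beta$. The following result is the source of \eqref{eq:point}.

\begin{theorem}[Approximate independence]\label{thm:ind}
There is an absolute constant $C$ such that
\[
C^{-u}\le\frac{\pr_\bk(\mR\cap\mC)}{\pr_\bk(\mR)\,\pr_\bk(\mC)}\le C^u.
\]
\end{theorem}

Section \ref{sec:rows} contains two lemmas on matrices with arbitrary margins. As a warmup, we use them in Section \ref{sec:co} to treat codegrees. Section \ref{sec:bal} measures how the probability of having equal row sums depends on the column sums. This leads in Section \ref{sec:edge} to Theorem \ref{thm:ind}, the rest of Theorem \ref{thm:main}, and Proposition \ref{prop:sharp}. Section \ref{sec:lin} proves Theorem \ref{thm:lin} and can be read independently.

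\subsection{Notation}

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for an absolute constant $C$, and $f\asymp g$ if $f\ll g\ll f$. The support of row $i$ is $R_i$, and $\ex(i,i')=|R_i\setminus R_{i'}|$. The number of zero-one matrices with row sums $r=(r_i)$ and column sums $s=(s_j)$ is $N(r,s)$. A \emph{Bernoulli sum} is a variable distributed as a sum of independent, possibly constant, $\{0,1\}$-valued variables.

\section{Rows of a matrix with prescribed margins}\label{sec:rows}

In this section expectations refer to a uniform matrix with margins $(r,s)$. Both lemmas will also be used in transposed form. The first is the standard device of resampling two rows, which underlies the sampling algorithm of \cite{Verhelst}.

\begin{lemma}[Two rows]\label{lem:two}
\mbox{}
\begin{enumerate}
\item[(a)] If $r_1\le r_2$, then $0\le\E|R_2\cap T|-\E|R_1\cap T|\le r_2-r_1$ for every set $T$ of columns.
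\item[(b)] Let $r_1=r_2$ and $r'=(r_1-1,r_2+1,r_3,\dots)$. Then $N(r',s)\le N(r,s)$, and if $N(r,s)>0$,
\[
\frac{N(r',s)}{N(r,s)}=1-\E\frac1{W+1},\qquad W=|R_2\setminus R_1|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the other rows so that the residual column sums lie in $\{0,1,2\}$, and let $S$ be the set of columns with residual sum $1$. A completion amounts to choosing $R_1\cap S$, which can be any subset of size $(|S|+r_1-r_2)/2$. This gives the lower bound in (a), and applying that bound to $T^c$ gives the upper bound. In (b) we have $|S|=2W$, and the numbers of completions for $r$ and $r'$ are $\binom{2W}{W}$ and $\binom{2W}{W-1}=\frac W{W+1}\binom{2W}W$.
\end{proof}

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. The elementary symmetric polynomials $e_r$ are stable. The class of polynomials that are stable or zero is closed under products, partial derivatives, positive rescaling of a variable, identification of variables, and substitution of a real number for a variable; see \cite[Section 2]{Wagner}. Stability of $\prod e_{r_i}$ was used by Gurvits \cite{Gurvits} to bound $N(r,s)$. The next proof shows that each row is strongly Rayleigh in the sense of \cite{BBL}.

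\begin{lemma}[One row]\label{lem:one}
For every set $T$ of columns, $|R_1\cap T|$ is a Bernoulli sum with $|T|$ summands.
\end{lemma}

\begin{proof}
We first check that if $f=f_0+z_jf_1+z_j^2f_2+\cdots$ is stable, then its truncation $f_0+z_jf_1$ is stable or zero. Both $f_0$ and $f_1$ are stable or zero, so we may assume $f_0\not\equiv0$. Fix the other variables in the upper half-plane. The roots $\zeta$ of $f$ in $z_j$ are nonzero and satisfy $\operatorname{Im}\zeta\le0$, so $f_1/f_0=-\sum1/\zeta$ has nonpositive imaginary part. Hence $f_0+z_jf_1=z_jf_0(1/z_j+f_1/f_0)\ne0$ when $\operatorname{Im}z_j>0$.

Discard the columns with $s_j=0$, and let $G=\prod_{i\ge2}e_{r_i}(z)$. The coefficient of $z^{s-\mathbf 1_R}$ in $G$ counts the matrices with $R_1=R$. For each $j$, differentiate $s_j-1$ times in $z_j$, truncate, replace $z_j$ by $z_j/s_j$, and divide by $(s_j-1)!$. This sends $z_j^{s_j-1}$ to $1$, sends $z_j^{s_j}$ to $z_j$, and annihilates the other powers. Therefore $\E\prod_{j\notin R_1}z_j$ is stable.

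Setting $z_j=z$ on $T$ and $z_j=1$ elsewhere shows that $\E z^{|T\setminus R_1|}$ has only real roots, which must be nonpositive. It thus factors into at most $|T|$ Bernoulli generating functions. Subtracting from $|T|$ proves the lemma.
\end{proof}

If $W$ is a Bernoulli sum with mean $\lambda$, then
\begin{equation}\label{eq:inv}
\E\frac1{W+1}=\int_0^1\E z^W\,dz\le\int_0^1e^{-\lambda(1-z)}\,dz\le\frac2{2+\lambda}.
\end{equation}

\section{The distribution of codegrees}\label{sec:co}

Here we prove Theorem \ref{thm:main}(1). Given $R_1$, the other rows of $M$ form a uniform matrix with prescribed margins. By Lemma \ref{lem:one}, $\co(1,2)=|R_2\cap R_1|$ is conditionally a Bernoulli sum. By symmetry its conditional law does not depend on $R_1$, which proves the first assertion.

For \eqref{eq:co}, we may assume $2\le d\le n/2$ by taking complements. For $0\le k\le d$, let $h_k$ be the number of completions of two given rows with codegree $k$. Then $\pr(\co(1,2)=k)$ is proportional to $h_k\pr(\Hyp(n,d,d)=k)$. It suffices to show that
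\begin{equation}\label{eq:hk}
e^{-8/d}h_k\le h_{k+1}\le h_k\qquad(0\le k<d).
\end{equation}

The number $h_k$ counts $(n-2)\times n$ matrices with row sums $d$ in which $k$ given columns have sum $d-2$, another $2(d-k)$ have sum $d-1$, and the rest have sum $d$. Lemma \ref{lem:two}(b) gives $h_{k+1}\le h_k$. If $h_k>0$, it also gives $h_{k+1}/h_k=1-\E\frac1{W+1}$, where $W=|S_2\setminus S_1|$ and $S_1,S_2$ are the supports of two columns of sum $d-1$.

Condition on $S_1$. Rows outside $S_1$ have the larger residual sum, so by Lemma \ref{lem:two}(a) each lies in $S_2$ with probability at least $(d-1)/(n-2)$. Thus $W$ is conditionally a Bernoulli sum with mean at least
\[
\frac{(n-1-d)(d-1)}{n-2}\ge\frac{d-1}2\ge\frac d4.
\]
By \eqref{eq:inv}, $h_{k+1}/h_k\ge(1+8/d)^{-1}\ge e^{-8/d}$, proving \eqref{eq:hk}. \qed

\section{Balancing the column sums}\label{sec:bal}

Fix $a\ge1$, and let $s\in\{0,\dots,a\}^n$ have sum $ad$. Consider an $a\times n$ matrix whose columns are independent and uniform with sums $s_j$. Define
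\[
\Phi(s)=\pr(\text{all row sums equal }d),\qquad V(s)=\sum_j\frac{s_j}a\Big(1-\frac{s_j}a\Big).
\]
We have $\Phi(s)>0$, as one sees by placing the ones column by column while cycling through the rows. If $a=1$, then $\Phi\equiv1$.

A \emph{transfer} replaces two coordinates $x,y$ of $s$ satisfying $\delta:=x-y-1\ge1$ by $x-1,y+1$. It increases $V$ by $2\delta/a^2$.

\begin{lemma}[One transfer]\label{lem:transfer}
If $s'$ is obtained from $s$ by a transfer, then
\[
0\le1-\frac{\Phi(s')}{\Phi(s)}\le\frac{2\delta}{a+\delta+1}\min\Big\{1,\frac5{1+V(s)}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $j,j'$ be the two columns involved. Their overlap has law
\[
h(c)=\frac{x!\,y!\,(a-x)!\,(a-y)!}{a!\,c!\,(x-c)!\,(y-c)!\,(a-x-y+c)!}
\]
before the transfer; let $h'$ be its law afterwards. Let $g(c)$ be the probability that the other $n-2$ columns have row sums $d-2$ on $c$ given rows, $d-1$ on another $x+y-2c$ given rows, and $d$ on the rest. By row symmetry, $\Phi(s)=\sum h(c)g(c)$ and $\Phi(s')=\sum h'(c)g(c)$.

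We claim that
\begin{equation}\label{eq:couple}
h'(c)=(1-\pi_c)h(c)+\pi_{c-1}h(c-1),\qquad\pi_c=\gamma(x-c),\quad\gamma=\frac\delta{x(a-y)}.
\end{equation}
All terms vanish unless $\max(0,x+y-a)\le c\le y+1$. In this range, with $\theta=\frac{x(a-y)}{(y+1)(a-x+1)}$,
\[
\frac{h(c)}{h'(c)}=\theta\,\frac{y+1-c}{x-c},\qquad\frac{h(c-1)}{h'(c)}=\theta\,\frac{c(a-x-y+c)}{(x-c)(x-c+1)}.
\]
The right side of \eqref{eq:couple}, divided by $h'(c)$, is therefore
\[
\frac\theta{x-c}\Big[(y+1)(1-\gamma x)-c\big(1-\gamma(a+1)\big)\Big].
\]
This equals $1$, because $(y+1)(1-\gamma x)=x/\theta$ and $1-\gamma(a+1)=1/\theta$.

From \eqref{eq:couple} we obtain
\[
\Phi(s)-\Phi(s')=\sum_{c:\,h(c)>0}h(c)\,\pi_c\,\big(g(c)-g(c+1)\big).
\]
In this sum $0<x-c\le\min(x,a-y)$, so
\[
0<\pi_c\le\frac\delta{\max(x,a-y)}\le\frac{2\delta}{a+\delta+1}.
\]
Also $x+y-2c\ge2$, so Lemma \ref{lem:two}(b) gives $g(c+1)\le g(c)$. If $g(c)>0$, it gives $g(c)-g(c+1)=g(c)\,\E\frac1{W+1}$. Here $W=|R_2\setminus R_1|$ in a uniform $a\times(n-2)$ matrix with the margins defining $g(c)$, and rows $1,2$ have sum $d-1$. It remains to bound $\E\frac1{W+1}$.

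Condition on $R_1$, and let $T=[n]\setminus(R_1\cup\{j,j'\})$. By Lemma \ref{lem:one}, $W=|R_2\cap T|$ is a Bernoulli sum; call its mean $\lambda$. No row sum exceeds that of row $2$ by more than one. Applying Lemma \ref{lem:two}(a) and averaging over rows $2,\dots,a$, we get
\[
\lambda\ge\frac1{a-1}\sum_{l\in T}s_l-1\ge\sum_{l\notin R}\frac{s_l}a-2,\qquad R:=R_1\cup\{j\}.
\]
Since $|R|=d=\sum_ls_l/a$, the sums $\sum_{l\notin R}s_l/a$ and $\sum_{l\in R}(1-s_l/a)$ are equal. Their total is at least $V(s)$, so $\lambda\ge V(s)/2-2$. Now \eqref{eq:inv} yields
\[
\E\frac1{W+1}\le\min\Big\{1,\frac4{V(s)}\Big\}\le\min\Big\{1,\frac5{1+V(s)}\Big\}.\qedhere
\]
\end{proof}

Fix a partition of the columns. Call $s$ \emph{balanced} if its coordinates differ by at most one within each class. Repeated transfers within classes turn any $s$ into a balanced vector $s^*$. This vector is determined by the class totals of $s$, up to permutations within classes. In particular, $s^*$ maximizes $V$ among vectors with these totals.

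\begin{lemma}[Balancing]\label{lem:bal}
Let $L=a\log\frac{1+V(s^*)}{1+V(s)}$ and $\ell=\min(L,a)$. Then
\[
0\le\log\frac{\Phi(s)}{\Phi(s^*)}\ll L+\ell\log(2+\ell).
\]
\end{lemma}

\begin{proof}
Consider a transfer $z\to z'$ on the way from $s$ to $s^*$, and put $\varepsilon=1-\Phi(z')/\Phi(z)\ge0$. If $\varepsilon\le1/2$, then Lemma \ref{lem:transfer} and $V(z')-V(z)=2\delta/a^2\le1$ give
\[
\log\frac{\Phi(z)}{\Phi(z')}\le2\varepsilon\le10a\,\frac{V(z')-V(z)}{1+V(z)}\le20a\log\frac{1+V(z')}{1+V(z)}.
\]
These transfers contribute at most $20L$ in total.

If $\varepsilon>1/2$, then Lemma \ref{lem:transfer} forces $\delta>a/3$ and $V(z)<9$. Such a transfer raises $V$ by more than $2/(3a)$, so there are at most $14a$ of them. Each contributes at most $\log a$, since $\delta\le a-1$ implies $\varepsilon\le1-1/a$.

Suppose that at least one such transfer occurs, at $z$. Fully balancing its two coordinates would lower the sum of their squares by at least $\delta^2/2>a^2/18$. Hence $V(s^*)\ge V(z)+1/18$, and so $L\ge a\log(1+1/180)$. Thus $a\ll\ell$, and $14a\log a\ll\ell\log(2+\ell)$.
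\end{proof}

\section{The distribution of edge counts}\label{sec:edge}

\subsection{Approximate independence}

We work in the setting of Section \ref{sec:ext}. Let $\mR_\alpha$ be the event that all rows in $A_\alpha$ have sum $d$. Fix $\alpha$, put $a=|A_\alpha|$, and let $s$ be the vector of column sums of the rows in $A_\alpha$. Its class totals are the numbers $k_{\alpha\beta}$, so its balanced version $s^*$ may be taken deterministic. Set
\[
q_\beta=\frac{k_{\alpha\beta}}{a|B_\beta|},\qquad\overline V=\sum_\beta|B_\beta|\,q_\beta(1-q_\beta).
\]
Then
\begin{equation}\label{eq:def}
\overline V-V(s)=\sum_\beta\sum_{j\in B_\beta}\Big(\frac{s_j}a-q_\beta\Big)^2\ge0.
\end{equation}

\begin{lemma}\label{lem:core}
Let $\mF$ be the intersection of any subfamily, possibly empty, of the events $\mC$ and $\mR_{\alpha'}$, $\alpha'\ne\alpha$. If $\pr_\bk(\mF)>0$, then
\[
\Phi(s^*)\le\pr_\bk(\mR_\alpha\mid\mF)\ll\Phi(s^*).
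\]
Moreover $(1-1/a)\overline V\le V(s^*)\le\overline V$.
\end{lemma}

\begin{proof}
We may assume $a\ge2$. The block counts and $\mF$ depend on the rows in $A_\alpha$ only through $s$. Hence $\pr_\bk(\mR_\alpha\mid\mF,s)=\Phi(s)$, which is at least $\Phi(s^*)>0$ by Lemma \ref{lem:bal}.

For the upper bound, we show that $s$ is often nearly balanced under $\nu=\pr_\bk(\,\cdot\mid\mF\cap\mR_\alpha)$. Condition further on the columns outside $B_\beta$ and on all row sums of the submatrix $[m]\times B_\beta$. That submatrix is now uniform subject to its row sums and, if $\mC$ is imposed, to having column sums $d'$. Its columns are exchangeable, so $s_j$ has conditional mean $aq_\beta$ for $j\in B_\beta$.

Furthermore, $s_j$ is conditionally a Bernoulli sum with $a$ summands. This follows from Lemma \ref{lem:one} if $\mC$ is imposed, and from independence of the rows otherwise. Its conditional variance is thus at most $aq_\beta(1-q_\beta)$. By \eqref{eq:def},
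\[
\E_\nu\big(\overline V-V(s)\big)\le\overline V/a.
\]
Since $V(s^*)\ge V(s)$, this proves the last assertion of the lemma.

By Markov's inequality, the event $\mG=\{V(s)\ge(1-\frac3{2a})\overline V\}$ has $\nu(\mG)\ge1/3$. On $\mG$, Lemma \ref{lem:bal} applies with $L\le-a\log(1-\frac3{2a})\le3$, so $\Phi(s)\ll\Phi(s^*)$. Therefore
\[
\tfrac13\,\pr_\bk(\mR_\alpha\mid\mF)\le\pr_\bk(\mR_\alpha\cap\mG\mid\mF)=\E_\bk\big[\Phi(s)\mathbf 1_\mG\mid\mF\big]\ll\Phi(s^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
The events $\mR_\alpha$ are independent under $\pr_\bk$, so $\pr_\bk(\mR)=\prod_\alpha\pr_\bk(\mR_\alpha)>0$. Likewise $\pr_\bk(\mC)>0$. Applying Lemma \ref{lem:core} successively for $\alpha=1,\dots,u$, we find
\[
\pr_\bk(\mR_\alpha\mid\mC\cap\mR_1\cap\dots\cap\mR_{\alpha-1})\asymp\pr_\bk(\mR_\alpha).
\]
Now multiply over $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
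Theorem \ref{thm:ind} with $u=v=2$, and then with $u=v=1$, gives
\begin{equation}\label{eq:counts}
|\mE_k\cap\mR\cap\mC|\asymp\frac{|\mE_k\cap\mR|\,|\mE_k\cap\mC|}{|\mE_k|},\qquad|\mR\cap\mC|\asymp\frac{|\mR|\,|\mC|}{\binom{n^2}{nd}}.
\end{equation}
Dividing the first estimate by the second yields \eqref{eq:point}.
\end{proof}

\subsection{The rate function: proof of Theorem \ref{thm:main}(3)}

Replacing $A$, $B$ or $\Gamma$ by its complement preserves the rate and exchanges the two tails. We may therefore assume $a,b,d\le n/2$. The admissible values are then $0\le k\le\min(ab,ad,bd)$. Write
\[
t=k-\mu,\qquad I=I(k),\qquad\xi=\frac{t^2}{abd},\qquad\Err(y)=(1+\sqrt y)\log(2+y).
\]
The block densities are $q_l=k_l/N_l=p\pm t/N_l$. We use the standard inequalities
\begin{equation}\label{eq:KL}
D(q\|p)\ge\max\Big\{2(q-p)^2,\ \frac{(q-p)^2}{2p+\frac23|q-p|},\ (\sqrt q-\sqrt p)^2+(\sqrt{1-q}-\sqrt{1-p})^2\Big\}.
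\end{equation}
The second of these, applied to the first block, gives
\begin{equation}\label{eq:Ilow}
I\ge\tfrac13\min\{t^2/\mu,\ |t|\}.
\end{equation}
It follows that $\xi\le\sqrt{3I}$. Indeed, if $|t|\le\mu$, then $\xi=t^2/(n\mu)\le|t|/\sqrt\mu$. Otherwise $\mu<t\le k\le(abd)^{2/3}$, and so $\xi\le\sqrt t$.

We first prove the local estimate
\begin{equation}\label{eq:local}
\pr(e(A,B)=k)=\frac1{1+\sqrt\mu}\exp\big(-I+O(\Err(I))\big).
\end{equation}
Let $S$ range over the row classes $A,A^c$ and the column classes $B,B^c$. Let $\Psi_S$ be the probability that all lines in $S$ have sum $d$ in a uniform element of $\mE_k$. Let $\Psi_S^0=\binom nd^{|S|}/\binom{n|S|}{d|S|}$ be the corresponding probability when only the total $d|S|$ of these lines is prescribed. Then \eqref{eq:point} can be rewritten as
\begin{equation}\label{eq:factor}
\pr(e(A,B)=k)\asymp\frac{\binom{n^2}{nd}\prod_l\binom{N_l}{k_l}}{\prod_S\binom{n|S|}{d|S|}}\cdot\prod_S\frac{\Psi_S}{\Psi_S^0}.
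\end{equation}

\smallskip
\noindent\emph{The binomial coefficients.}
With $H$ the binary entropy function, Stirling's formula gives
\[
\binom N{qN}\asymp\frac{e^{NH(q)}}{1+\sqrt{Nq(1-q)}}.
\]
We have $\sum_lN_lH(q_l)=n^2H(p)-I$. The third bound in \eqref{eq:KL} gives
\[
\big|\sqrt{N_lq_l(1-q_l)}-\sqrt{N_lp(1-p)}\big|\le\sqrt{2I},
\]
so replacing $q_l$ by $p$ in the denominators costs a factor $(2+I)^{O(1)}$. Since $np\ge1$, $p\le1/2$ and $\bar a,\bar b\asymp n$, the first factor in \eqref{eq:factor} equals
\[
e^{-I}(2+I)^{O(1)}\frac{p^2n^3\sqrt{ab}}{n\sqrt p\cdot(1+\sqrt\mu)\,p^{3/2}n^2\sqrt{ab}}=\frac{e^{-I}(2+I)^{O(1)}}{1+\sqrt\mu}.
\]

\smallskip
\noindent\emph{The ratios $\Psi_S/\Psi_S^0$.}
By symmetry we may take $S$ to be a row class, of size $r\ge a$. If $r=1$ the ratio is $1$, so let $r\ge2$, and use the functions $\Phi,V$ for matrices with $r$ rows. Lemma \ref{lem:core} gives $\Psi_S\asymp\Phi(s^*)$ and $\Psi_S^0\asymp\Phi(s^0)$. Here $s^*$ is balanced within $B$ and within $B^c$, while $s^0$ is balanced on all of $[n]$.

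Put $V_0=np(1-p)$. The quantity $\overline V$ associated with $s^*$ is
\[
\overline V=V_0-\frac{t^2}{r^2}\Big(\frac1b+\frac1{\bar b}\Big)=:(1-\rho)V_0.
\]
We have
\[
r\rho=\frac{t^2}{rb\bar b\,p(1-p)}\le4\xi,\qquad I\ge2r\rho V_0,
\]
the latter by the first bound in \eqref{eq:KL}. Apply Lemma \ref{lem:bal} to $s^*$, with the partition consisting of a single class. Since $V(s^0)\le V_0$ and $V(s^*)\ge(1-1/r)\overline V$, its parameter satisfies
\[
L\le r\log\frac{1+V_0}{1+(1-\rho)V_0}+2.
\]
If $\rho\le1/2$, then $L\le2r\rho+2\le8\xi+2$. If $\rho>1/2$, then $r\le8\xi$ and $V_0\le I$, so $L\le8\xi\log(1+I)+2$. In both cases $\min(L,r)\le8\xi+2$. As $\xi\le\sqrt{3I}$, we conclude that $\log(\Psi_S/\Psi_S^0)=O(\Err(I))$. This proves \eqref{eq:local}.

\smallskip
\noindent\emph{Summation.}
We treat $k\ge\mu$; the lower tail is identical. The rate function is convex and vanishes at $\mu$, so $I(k')\ge I$ for $k'\ge k$. By \eqref{eq:Ilow}, there are $O((1+\sqrt\mu)(1+y))$ admissible $k'$ with $I(k')\le y+1$. Grouping the terms of the tail by $y=\lfloor I(k')\rfloor$ and using $\Err(y+y')\ll\Err(y)+\Err(y')$, we obtain
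\[
\pr(e(A,B)\ge k)\le\sum_{y\ge\lfloor I\rfloor}e^{-y+O(\Err(y))}\le e^{-I+O(\Err(I))}.
\]

If $\mu\le48(1+I)$, the single term \eqref{eq:local} gives the matching lower bound. Otherwise $\sqrt\mu\le\mu/4$, and $|t|\le\mu/4$ by \eqref{eq:Ilow}. On the interval $[\mu/2,3\mu/2]$ all block densities lie in $[p/2,3p/2]$. Hence the second derivative of the rate function there is
\[
\sum_l\frac1{N_lq_l(1-q_l)}\le\frac{32}\mu.
\]
Every integer $k'\in[k,k+\sqrt\mu]$ is thus admissible and satisfies
\[
I(k')\le I+32(|t|+\sqrt\mu)/\sqrt\mu=I+O(1+\sqrt I).
\]
Summing \eqref{eq:local} over these $k'$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $Z_k$ be the number of regular digraphs with $e(A,B)=k$. When $k=0$, every block is empty or full. Thus $Z_0=1$ and $I(0)=n^2\log2$. By \eqref{eq:counts} and Stirling's formula,
\[
|\mR\cap\mC|\asymp\binom n{n/2}^{2n}\Big/\binom{n^2}{n^2/2}=\exp\big(n^2\log2-n\log n+O(n)\big),
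\]
which proves the first assertion.

A matrix with $k=1$ arises from the one with $k=0$ by choosing one line in each of the four classes and flipping the resulting $2\times2$ minor. Hence $Z_1=a^4$. Next, choose two lines in each class, and flip a perfect matching in each of the four resulting $2\times2$ blocks. This gives distinct matrices with $k=2$, so $Z_2\ge2^4\binom a2^4=a^4(a-1)^4$.

For a Bernoulli sum we would have $\sum_kZ_kz^k=\prod_i(1+c_iz)$ with $c_i\ge0$, and hence $Z_1^2\ge2Z_2$. This fails for $a\ge7$, where $2(a-1)^4>a^4$. \qed

\section{Exchangeable pairs and linear statistics}\label{sec:lin}

Let $M$ be uniform in $\mR\cap\mC$, in the $m\times n$ setting. We modify the two operations used in \cite{Cook}. Weighting the simple switching makes its drift exactly linear, and randomizing the reflection makes it change only boundedly many entries.

\subsection{Weighted switching}

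For $\omega=(i,i',j,j')$ with $i\ne i'$ and $j\ne j'$, put
\[
w_\omega(M)=\frac{\mathbf 1(j\in R_i\setminus R_{i'},\ j'\in R_{i'}\setminus R_i)}{\ex(i,i')},\qquad\Delta_\omega=Q_{ij}+Q_{i'j'}-Q_{ij'}-Q_{i'j},
\]
where $0/0=0$. If $w_\omega(M)>0$, the \emph{switching} at $\omega$ flips these four entries. It lowers $X$ by $\Delta_\omega$ and preserves $\ex(i,i')$. Since $\ex(i,i')=\ex(i',i)$,
\[
\sum_\omega w_\omega\Delta_\omega=\sum_{i,i'}\sum_j(Q_{ij}-Q_{i'j})(M_{ij}-M_{i'j})=2mX.
\]
Performing the switching and replacing $\omega$ by $(i,i',j',j)$ is an involution on the pairs $(M,\omega)$ of positive weight. It preserves the weight and reverses the sign of $\Delta_\omega$. Therefore, for every function $f$,
\begin{equation}\label{eq:stein}
\E[Xf(X)]=\frac1{4m}\sum_\omega\Delta_\omega\,\E\big[w_\omega\,\big(f(X)-f(X-\Delta_\omega)\big)\big].
\end{equation}
By symmetry, and by expanding the square with $Q^\circ$ in place of $Q$,
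\[
\E w_\omega=\frac{\E\ex(1,2)}{n(n-1)}=\frac{mp(1-p)}{(m-1)(n-1)},\qquad\sum_\omega\Delta_\omega^2=4mn\|Q^\circ\|_{HS}^2.
\]
Taking $f(x)=x$ in \eqref{eq:stein} now gives the variance formula.

\subsection{Local reflection}

Let $\nu_\omega$ be the probability measure on $\mR\cap\mC$ with density proportional to $w_\omega$. Say that two measures are \emph{$r$-close} if they can be coupled so that the two matrices always differ by at most $r$ switchings. This notion satisfies the triangle inequality and is preserved by taking mixtures.

\begin{lemma}\label{lem:refl}
Each $\nu_\omega$ is $6$-close to the uniform measure.
\end{lemma}

\begin{proof}
Fix a set $S$ of rows and a transposition $\tau$ of two columns. Let $P$ and $N$ be the sets of rows outside $S$ on which these columns read $(1,0)$ and $(0,1)$, respectively. Form $M'$ by exchanging the two columns on $S$, and also on a uniformly chosen subset of size $\big||P|-|N|\big|$ of the larger of $P$ and $N$.

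Suppose for instance that $|N|\ge|P|$. The two columns have equal sums, so within $S$ the pattern $(1,0)$ occurs $|N|-|P|$ more times than $(0,1)$. We have therefore flipped equally many rows of each pattern, and at most $|S|$ of each. Thus $M'\in\mR\cap\mC$, and $M'$ is within $|S|$ switchings of $M$. The sizes of $P$ and $N$ have been interchanged, so the reverse move has the same probability and the transition kernel is symmetric.

On the rows in $S$, the matrix $M'$ agrees with $\tau M$. Hence if $M$ has a density $w$ depending only on those rows, then $M'$ has density $w\circ\tau$.

Taking $S=\{i,i'\}$ and using at most two transpositions, we see that $\nu_{(i,i',j,j')}$ is $4$-close to every $\nu_{(i,i',l,l')}$. The average of the latter measures over $(l,l')$ has density proportional to $\ex(i,i')$. It is therefore also the average over $l$ of
\[
\nu^l_{i,i'}:=\pr(\,\cdot\mid M_{il}=1,\ M_{i'l}=0).
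\]
The transposed construction, with $S$ the single column $l$, shows that $\nu^l_{i,i'}$ is $2$-close to every $\nu^l_{h,h'}$. The average of these over $(h,h')$ is uniform, since $\sum_{h,h'}M_{hl}(1-M_{h'l})=d'(m-d')$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

We follow the zero-bias construction of Goldstein and Reinert \cite{GR}. Choose $\omega$ with probability proportional to $\Delta_\omega^2$. Given $\omega$, couple $M'\sim\nu_\omega$ with a uniform $M$ as in Lemma \ref{lem:refl}. Let $U$ be independent and uniform on $[0,1]$, and set $X^*=X(M')-U\Delta_\omega$. By \eqref{eq:stein}, for all absolutely continuous $f$,
\begin{equation}\label{eq:zb}
\E[Xf(X)]=\sigma_Q^2\,\E f'(X^*),\qquad\text{and}\qquad|X^*-X|\le7K.
\end{equation}

\smallskip
\noindent\emph{Part (1).}
We argue as in \cite{GI}. For $\psi(\lambda)=\log\E e^{\lambda X}$ and $\lambda\ge0$, \eqref{eq:zb} gives $\psi'(\lambda)\le\sigma_Q^2\lambda e^{7K\lambda}$. Integrating term by term and using $\frac2{r!(r+2)}\le(2/3)^r$, we get
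\[
\psi(\lambda)\le\frac{\sigma_Q^2\lambda^2}{2(1-5K\lambda)}\qquad(0\le5K\lambda<1).
\]
Markov's inequality with $\lambda=t/(\sigma_Q^2+5Kt)$ gives the claim.

\smallskip
\noindent\emph{Part (2).}
Chen, Fang and Shao \cite[Corollary 3.1]{CFS} proved the following. Suppose that $W$ has mean $0$ and variance $1$, that $|W^*-W|\le\delta$, and that $\E[Wf(W)]=\E f'(W^*)$ for all bounded absolutely continuous $f$ with bounded derivative. Then
\[
\pr(W\ge x)/\pr(Z\ge x)=1+O((1+x^3)\delta)\qquad(0\le x\le\delta^{-1/3}).
\]
By \eqref{eq:zb}, this applies to $W=X/\sigma_Q$ with $\delta=7K/\sigma_Q$.

\smallskip
\noindent\emph{Part (3).}
Let $Y=e(A,B)$ and $N=ab$, so that $\Delta_\omega\in\{0,\pm1\}$. By the involution, the terms with $\Delta_\omega=1$ and with $\Delta_\omega=-1$ contribute equally to \eqref{eq:stein}. Since also $w_{(i,i',j,j')}=w_{(i',i,j',j)}$,
\begin{equation}\label{eq:bd}
\E[(Y-\mu)f(Y)]=\E\big[T\,(f(Y+1)-f(Y))\big],\qquad T=\frac1m\sum_{\substack{i\notin A,\ i'\in A\\ j\in B,\ j'\notin B}}w_\omega.
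\end{equation}
We have $\sum_{j'}w_\omega\le M_{ij}(1-M_{i'j})$ and $\sum_iM_{ij}=d'$, so $T\le p(N-Y)$.

We conclude by Barbour's generator approach \cite{Barbour}. Run $N$ independent two-state chains that jump from $0$ to $1$ at rate $p$ and back at rate $1-p$, and let $P_t$ be the semigroup of their sum. A second difference of $P_t\varphi$ equals $e^{-2t}$ times an average of second differences of $\varphi$. Hence
\[
g=\int_0^\infty(P_t\varphi-\bar\varphi)\,dt,\qquad\bar\varphi=\E\varphi(\Bin(N,p)),
\]
is convex on $\{0,\dots,N\}$. Put $f(k)=g(k)-g(k-1)$ for $1\le k\le N$, with $f(0)=f(1)$ and $f(N+1)=f(N)$. Then $f$ is nondecreasing, and applying the generator to $g$ gives
\[
\bar\varphi-\varphi(k)=p(N-k)\big(f(k+1)-f(k)\big)-(k-\mu)f(k).
\]
Together with \eqref{eq:bd}, this yields
\[
\bar\varphi-\E\varphi(Y)=\E\big[\big(p(N-Y)-T\big)\big(f(Y+1)-f(Y)\big)\big]\ge0,
\]
as required. \qed

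\end{document}
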